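\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\charfun}{\mathbf{1}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Unconditionality of spline systems: a short proof]
{A short proof of the unconditionality of orthogonal spline systems in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orthonormal spline system, unconditional basis,
Calder\'on--Zygmund decomposition}
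\subjclass[2020]{42C10, 46E30}

\begin{abstract}
We give a short proof of Passenbrunner's theorem that orthonormal spline
systems of every order, with arbitrary dense knots, are unconditional bases in
$L^p[0,1]$, $1<p<\infty$. Apart from textbook results, it uses only Shadrin's
bound for the spline projector.
\end{abstract}
\maketitle

\section{Introduction}
Fix a positive integer $k$. A sequence $(t_n)_{n\geq0}$ is \emph{admissible}
if $t_0=0$, $t_1=1$, and the remaining terms lie in $(0,1)$, are dense there,
and take no value more than $k$ times. For $n\geq1$, let $\cS_n$ be the space
of splines of order $k$ with knots $t_0,\dots,t_n$. Its elements are
polynomials of order $k$ (that is, of degree less than $k$) between
neighbouring knots, and are of class $C^{k-1-m}$ at an interior knot that
occurs $m$ times, with no condition if $m=k$. Let $f_{-k+2},\dots,f_1$ be the
orthonormal polynomials on $[0,1]$ of degrees $0,\dots,k-1$; they span
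$\cS_1$. For $n\geq2$, let $f_n$ be a unit vector in the one-dimensional
orthogonal complement of $\cS_{n-1}$ in $\cS_n\subset L^2[0,1]$. The sequence
$(f_n)_{n\geq-k+2}$ is the \emph{orthonormal spline system of order $k$} with
knots $(t_n)$. We give a new proof of the following result of
M.~Passenbrunner \cite{P}.

\begin{thm}\label{thm:main}
For every $k\geq1$, every admissible sequence $(t_n)$ and every $1<p<\infty$,
the system $(f_n)_{n\geq-k+2}$ is an unconditional basis of $L^p[0,1]$. Its
unconditional basis constant is bounded in terms of $k$ and $p$ only.
\end{thm}

That $(f_n)$ is a Schauder basis follows from Shadrin's theorem \cite{S} on
the $L^\infty$-norm of spline projectors. For dyadic knots, unconditionality
is due to Bo\v{c}karev \cite{B} when $k=2$ and to Ciesielski \cite{C1} for
general $k$. For $k=2$ and arbitrary knots it was proved by Gevorkyan and
Kamont \cite{GK2}, after partial results in \cite{GK1,GS}. The proof in
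\cite{P} extends their method, using Shadrin's theorem and the decay estimates
that Passenbrunner and Shadrin \cite{PS} derived from it. The periodic version
\cite{KP} follows the same scheme. Other methods apply to discontinuous
splines \cite{GKP} and to knots satisfying a regularity condition \cite{P2},
but we know of no other proof of the full theorem.

Our argument simplifies each of the three main steps of \cite{P}.
\begin{enumerate}
\item The characteristic interval $J_n$ is just the grid interval that carries
most $L^2$-mass of $f_n$. Its properties follow from the fact that
$f_n(x)f_n(y)$ is a difference of two projection kernels. This replaces the
explicit formula for $f_n$, total positivity, and the five cases of
\cite[Theorem~3.2]{P}.
\item Characteristic intervals are counted by Bessel's inequality. This
replaces the Erd\H{o}s--Szekeres argument of \cite[Lemma~4.2]{P}.
\item The count is stated as an embedding inequality, which we apply to a
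maximal function. One Calder\'on--Zygmund decomposition then bounds the
sign-change operators directly. This replaces the six cases of
\cite[Lemma~5.4]{P} and the separate proofs of two square function
inequalities.
\end{enumerate}
Several ideas are retained from \cite{GK2,P}: attaching an interval $J_n$ to
$f_n$, measuring the distance from $J_n$ by counting knots, passing to parts of
the $J_n$ with bounded overlap, subtracting polynomials in the
Calder\'on--Zygmund decomposition, and separating its intervals by H\"older's
inequality with geometric weights. No result of those papers is used.

Section~\ref{sec:prel} collects known facts. It includes a short derivation of
the kernel estimate of \cite{PS}, so that Shadrin's theorem is the only input
that is not textbook material. Steps (1) and (2) occupy
Sections~\ref{sec:prop} and~\ref{sec:comb}, and step (3) occupies
Sections~\ref{sec:techn} and~\ref{sec:main}.

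\section{Preliminaries}\label{sec:prel}
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $k$, and
$A\lesssim_pB$ if $C$ may also depend on $p$. Functions are real-valued; the
complex case follows by taking real and imaginary parts. The Lebesgue measure
of $E$ is $|E|$, and $\conv(A,B)$ is the smallest interval containing
$A\cup B$. We put $\cT_n:=\{t_0,\dots,t_n\}$, a set without multiplicities.
Its elements are the \emph{grid points}, and the components of
$[0,1]\setminus\cT_n$ are the \emph{grid intervals} of $\cT_n$. In particular,
grid intervals are open and nonempty.

The Hardy--Littlewood maximal function
$\cM g(x):=\sup_{I\ni x}|I|^{-1}\int_I|g|$, where $I$ runs over subintervals
of $[0,1]$, satisfies $\|\cM g\|_p\lesssim_p\|g\|_p$ for $p>1$. For this and
for the Marcinkiewicz interpolation theorem, see \cite[Chapter~I]{St}.

If $Q$ is a polynomial of order $k$ and $U\subset I$ are intervals with
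$|U|\geq|I|/8$, then
\begin{equation}\label{eq:poly}
\int_IQ^2\leq|I|\sup_IQ^2\lesssim\int_UQ^2 .
\end{equation}
Indeed, after an affine change of variable $U$ has endpoints $0,1$ and
$I\subset[-7,8]$, and all norms on a $k$-dimensional space are equivalent. If
$Q$ is the orthogonal projection of $f\in L^1(I)$ onto the polynomials of
order $k$ on $I$, then $\int_IQ^2=\int_IfQ$, and \eqref{eq:poly} with $U=I$
gives
\begin{equation}\label{eq:polyproj}
\sup_I|Q|\lesssim\frac1{|I|}\int_I|f| .
\end{equation}

Fix $n\geq1$. Let $\tau_1\leq\dots\leq\tau_{M+k}$ list $t_0,\dots,t_n$ with
their multiplicities, where $0$ and $1$ are each repeated $k$ times, and let
$\nu_i:=\tau_{i+k}-\tau_i>0$. The B-splines $N_1,\dots,N_M$ form a basis of
$\cS_n$ with $N_i\geq0$, $\sum_iN_i=1$ and $\supp N_i=[\tau_i,\tau_{i+k}]$.
This basis is stable \cite[Chapter~5, \S4]{DL}:
\begin{equation}\label{eq:stab}
\max_i|c_i|\lesssim\Big\|\sum_ic_iN_i\Big\|_\infty,\qquad
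\sum_i|c_i|\nu_i\lesssim\Big\|\sum_ic_iN_i\Big\|_1 .
\end{equation}
Let $P_n$ be the orthogonal projection onto $\cS_n$. Its kernel is
$K_n(x,y)=\sum_{m\leq n}f_m(x)f_m(y)$.

\begin{thm}[Shadrin \cite{S}]\label{thm:shadrin}
For every $g\in L^\infty[0,1]$ we have $\|P_ng\|_\infty\lesssim\|g\|_\infty$.
\end{thm}

This formulation, with multiple knots allowed, is \cite[(1.1)]{PS}. A second
proof was given by von Golitschek \cite{G}. We use the theorem only through
the following consequence.

\begin{prop}[{\cite[Lemma~2.1]{PS}}]\label{prop:kernel}
There is $q\in(0,1)$, depending only on $k$, such that for all grid intervals
$I,I'$ of $\cT_n$ and $H=\conv(I,I')$,
\[
|K_n(x,y)|\lesssim\frac{q^{\card(\cT_n\cap H)}}{|H|},
\qquad x\in I,\ y\in I'.
\]
\end{prop}

In the proof, \eqref{eq:decay} is Ciesielski's estimate \cite{C2}, a case of
Demko's theorem on band matrices \cite{D}. We obtain it by the conjugation
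argument of Combes and Thomas \cite{CT}.

\begin{proof}
Let $a_{ij}:=\langle N_i,N_j\rangle$, let $(b_{ij})$ be the inverse of
$(a_{ij})$, and put $N_i^*:=\sum_jb_{ij}N_j$. Then
$P_ng=\sum_i\langle g,N_i^*\rangle N_i$. For $g=\sgn N_i^*$,
\eqref{eq:stab} and Theorem~\ref{thm:shadrin} give
\[
\sum_j|b_{ij}|\nu_j\lesssim\|N_i^*\|_1=\langle g,N_i^*\rangle
\lesssim\|P_ng\|_\infty\lesssim1 .
\]
For $\theta>0$, the matrix $A_\theta:=(\theta^{i-j}a_{ij}/\nu_i)$ has the
inverse $(\theta^{i-j}b_{ij}\nu_j)$. We have just shown that
$\|A_1^{-1}\|\lesssim1$ in the maximal row sum norm. Since $a_{ij}\geq0$,
$\sum_ja_{ij}\leq\nu_i$, and $a_{ij}=0$ for $|i-j|\geq k$, we also have
$\|A_\theta-A_1\|\leq\max_{|r|<k}|\theta^r-1|$. By the Neumann series there is
$\gamma\in(0,1)$, depending only on $k$, such that
$\|A_\theta^{-1}\|\lesssim1$ for $\theta=\gamma$ and $\theta=1/\gamma$. As
$(b_{ij})$ is symmetric, it follows that
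\begin{equation}\label{eq:decay}
|b_{ij}|\lesssim\gamma^{|i-j|}/\max(\nu_i,\nu_j).
\end{equation}

Now let $i\leq\ell<j$. Put $\chi_r:=1$ for $r\leq\ell$ and $\chi_r:=0$ for
$r>\ell$. Then
\[
b_{ij}=(\chi_i-\chi_j)b_{ij}=\sum_{r,s}b_{ir}\,a_{rs}(\chi_s-\chi_r)\,b_{sj}.
\]
A nonzero term has $|r-s|<k$ and $\min(r,s)\leq\ell<\max(r,s)$. There are at
most $k^2$ such terms, and each satisfies $\nu_\ell\leq\nu_r+\nu_s$. Together
with $a_{rs}\leq\min(\nu_r,\nu_s)$ this gives
$a_{rs}/(\nu_r\nu_s)\leq2/\nu_\ell$. Hence \eqref{eq:decay} yields
$|b_{ij}|\nu_\ell\lesssim\gamma^{j-i}$, which by \eqref{eq:decay} is also true
for $\ell=j\geq i$. Summing over $i\leq\ell\leq j$ and setting
$q:=\gamma^{1/2}$, we get
\[
|b_{ij}|(\tau_{j+k}-\tau_i)\lesssim(j-i+1)\gamma^{j-i}\lesssim q^{j-i},
\qquad i\leq j.
\]
Finally, $K_n(x,y)=\sum_{i,j}b_{ij}N_i(x)N_j(y)$ is a convex combination of
the $b_{ij}$ with $N_i(x)N_j(y)\neq0$. For these indices, $H$ is contained in
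$(\tau_{\min(i,j)},\tau_{\max(i,j)+k})$, an interval with fewer than $|i-j|+k$
grid points. The assertion follows.
\end{proof}

The number $q$ is fixed from now on.

\section{Localization of orthogonal spline functions}\label{sec:prop}
In Sections~\ref{sec:prop}--\ref{sec:techn}, the index $n$ is at least $2$.

\begin{defin}
The \emph{characteristic interval} $J_n$ is a grid interval $I$ of $\cT_n$,
chosen once and for all, for which $\|f_n\|_{L^2(I)}$ is largest. For
$x\in\mathbb R$ and nonempty $A\subset\mathbb R$, put
\[
d_n(x):=\card\big(\cT_n\cap\conv(J_n,\{x\})\big),\qquad
d_n(A):=\min_{x\in A}d_n(x).
\]
\end{defin}

The function $d_n$ is constant on each grid interval of $\cT_n$. It takes any
given value on at most two grid intervals and at no more than two grid points.
Moreover,
\begin{equation}\label{eq:boundary}
d_n(\partial A)\leq d_n(A)\qquad\text{if }J_n\not\subset A,
\end{equation}
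because the segment from any $y\in A$ to a point of $J_n\setminus A$ contains
a point $z\in\partial A$, and then $d_n(z)\leq d_n(y)$.

\begin{lem}\label{lem:local}
We have
\begin{equation}\label{eq:mass}
\|f_n\|_{L^2(J_n)}\gtrsim1 .
\end{equation}
If $g\in L^1[0,1]$ vanishes outside a nonempty set $A\subset\mathbb R$, then
\begin{equation}\label{eq:coeff}
\int_0^1|gf_n|\lesssim q^{d_n(A)}\,|J_n|^{1/2}\inf_{J_n}\cM g .
\end{equation}
\end{lem}

\begin{proof}
For a grid interval $I$ of $\cT_n$, write $\mu_I:=\|f_n\|_{L^2(I)}$ and
$H_I:=\conv(I,J_n)$. Let $\mu:=\mu_{J_n}=\max_I\mu_I$. We apply
Proposition~\ref{prop:kernel} to both terms on the right of
\[
f_n(x)f_n(y)=K_n(x,y)-K_{n-1}(x,y).
\]
Passing from $\cT_n$ to $\cT_{n-1}$ removes at most one grid point and can
only enlarge grid intervals. Therefore
$|f_n(x)f_n(y)|\lesssim q^{d_n(I)}/|H_I|$ for $x\in I$ and $y\in J_n$. Taking
the $L^2(J_n)$-norm in $y$ gives
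\begin{equation}\label{eq:pointwise}
\mu\,|f_n(x)|\lesssim q^{d_n(I)}\frac{|J_n|^{1/2}}{|H_I|},\qquad x\in I.
\end{equation}
Taking next the $L^2(I)$-norm in $x$ gives
$\mu_I^2\leq\mu\mu_I\lesssim q^{d_n(I)}$. Hence
\[
1=\sum_I\mu_I^2\leq\mu\sum_I\mu_I\lesssim\mu\sum_Iq^{d_n(I)/2}\lesssim\mu,
\]
which is \eqref{eq:mass}. Since $H_I$ contains both $I$ and $J_n$,
\eqref{eq:pointwise} now implies
\[
\int_I|gf_n|\lesssim q^{d_n(I)}\frac{|J_n|^{1/2}}{|H_I|}\int_{H_I}|g|
\leq q^{d_n(I)}|J_n|^{1/2}\inf_{J_n}\cM g .
\]
Every $I$ that meets $A$ has $d_n(I)\geq d_n(A)$, and summing over these $I$
proves \eqref{eq:coeff}.
\end{proof}

\section{Counting characteristic intervals}\label{sec:comb}
The next lemma is all we need to know about the relative position of the
intervals $J_n$.

\begin{lem}\label{lem:count}
For every $z\in\mathbb R$ and every measurable $F\geq0$ on $[0,1]$,
\[
\sum_nq^{d_n(z)}|J_n|\inf_{J_n}F\lesssim\int_0^1F .
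\]
\end{lem}

\begin{proof}
The set
\[
E_n:=\big\{x\in J_n:\dist(x,\partial J_n\cup\{z\})\geq|J_n|/8\big\}
\]
has measure at least $|J_n|/2$. So the sum in the lemma is at most
\[
2\int_0^1F(x)\sum_{s\geq0}q^s\card\Gamma_{x,s}\dif x,\qquad
\Gamma_{x,s}:=\{n:x\in E_n,\ d_n(z)=s\},
\]
and it suffices to show that $\card\Gamma_{x,s}\lesssim1$.

Fix $x$ and $s$ such that $\Gamma:=\Gamma_{x,s}$ is nonempty, and let $L$ be
the closed segment between $x$ and $z$. For $n\in\Gamma$, the set
$\cT_n\cap L$ has exactly $s$ elements. As the grids increase with $n$, this
set is the same for all $n\in\Gamma$. Let $u$ be the point of
$(\cT_n\cap L)\cup\{z\}$ closest to $x$, and let $U$ be the open interval
between $x$ and $u$. Thus $U$ does not depend on $n\in\Gamma$.

For each $n\in\Gamma$ we have $U\subset J_n$ and
$u\in\partial J_n\cup\{z\}$, so that $|U|\geq|J_n|/8$. Therefore $f_n$ is a
polynomial of order $k$ on $U$, and $\int_Uf_n^2\gtrsim1$ by \eqref{eq:poly}
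and \eqref{eq:mass}. Let $e_1,\dots,e_k$ be an orthonormal basis of the
polynomials of order $k$ in $L^2(U)$, extended by zero to $[0,1]$. Bessel's
inequality for the system $(f_n)$ gives
\[
\card\Gamma\lesssim\sum_{n\in\Gamma}\int_Uf_n^2
=\sum_{i=1}^k\sum_{n\in\Gamma}\langle e_i,f_n\rangle^2\leq k .\qedhere
\]
\end{proof}

\section{Two auxiliary estimates}\label{sec:techn}
For an open interval $V\subset[0,1]$, let $\widetilde V\subset\mathbb R$ be
the concentric open interval of length $3|V|$.

\begin{lem}\label{lem:atom}
Let $1<p<2$. If $g$ vanishes outside $V$ and $\|g\|_p^p\leq|V|$, then
\begin{align}
\sum_{n:J_n\subset\widetilde V}|\langle g,f_n\rangle|
\int_{[0,1]\setminus\widetilde V}|f_n|&\lesssim_p|V|,\label{eq:near}\\
\sum_{n:J_n\not\subset\widetilde V}q^{-d_n(V)}\langle g,f_n\rangle^2
&\lesssim_p|V|.\label{eq:far}
\end{align}
\end{lem}

\begin{proof}
Put $m_n:=\inf_{J_n}\cM g$. By \eqref{eq:coeff},
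\begin{equation}\label{eq:gn}
|\langle g,f_n\rangle|\lesssim q^{d_n(V)}|J_n|^{1/2}m_n .
\end{equation}

Suppose that $J_n\subset\widetilde V$. We use \eqref{eq:coeff} for the
function $\charfun_{[0,1]\setminus\widetilde V}$ and then \eqref{eq:boundary},
both with $A=\mathbb R\setminus\widetilde V$, to get
\[
\int_{[0,1]\setminus\widetilde V}|f_n|\lesssim
q^{d_n(\partial\widetilde V)}|J_n|^{1/2}.
\]
Apply Lemma~\ref{lem:count} with $F=\charfun_{\widetilde V}\cM g$ at the two
endpoints of $\widetilde V$. Up to a constant, the sum in \eqref{eq:near} is
then at most
\[
\sum_{n:J_n\subset\widetilde V}q^{d_n(\partial\widetilde V)}|J_n|m_n
\lesssim\int_{\widetilde V\cap[0,1]}\cM g
\leq|\widetilde V|^{1-1/p}\|\cM g\|_p\lesssim_p|V| .
\]

Suppose that $J_n\not\subset\widetilde V$. Then some point of $J_n$ has
distance at least $|V|$ from $V$. Hence $m_n\leq\|g\|_1/|V|\leq1$, and so
$m_n^2\leq m_n^p$. Also $d_n(\partial V)\leq d_n(V)$ by \eqref{eq:boundary}.
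Use \eqref{eq:gn}, and apply Lemma~\ref{lem:count} with $F=(\cM g)^p$ at the
two endpoints of $V$. Up to a constant, the sum in \eqref{eq:far} is then at
most
\[
\sum_nq^{d_n(\partial V)}|J_n|m_n^p\lesssim\|\cM g\|_p^p\lesssim_p|V| .
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:disjoint}
Fix $n$. If $V$ runs over a family of disjoint intervals, each of which meets
$\cT_n$, then $\sum_Vq^{d_n(V)}\lesssim1$.
\end{lem}

\begin{proof}
Choose $y\in V$ with $d_n(y)=d_n(V)$, and a point $t_V\in\cT_n\cap V$ closest
to $y$. The segment from $y$ to $t_V$ contains no other grid point, so
$d_n(t_V)\leq d_n(V)+1$. The points $t_V$ are distinct. Hence the sum is at
most $q^{-1}\sum_{t\in\cT_n}q^{d_n(t)}\lesssim1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
We estimate one part of the bad function of a Calder\'on--Zygmund
decomposition in $L^1$ and the other in $L^2$, a device that goes back at
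least to C.~Fefferman \cite{F}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The span of $(f_n)$ is dense in $L^p[0,1]$. Indeed, the density of the knots
gives $\max_i\nu_i\to0$ as $n\to\infty$, so for continuous $f$ the splines
$\sum_if(\tau_i)N_i\in\cS_n$ tend to $f$ in $L^\infty$. As the $f_n$ are
bounded and orthonormal, it remains to prove that
\[
Tf:=\sum_n\varepsilon_n\langle f,f_n\rangle f_n
\]
satisfies $\|Tf\|_p\lesssim_p\|f\|_p$ for every finitely supported sequence
$(\varepsilon_n)$ in $[-1,1]$. The $k$ polynomials $f_n$, $n\leq1$, satisfy
$\|f_n\|_\infty\lesssim1$, so we may assume that $\varepsilon_n=0$ for
$n\leq1$.

The operator $T$ is a self-adjoint contraction on $L^2$. By Marcinkiewicz
interpolation and duality, it suffices to bound its weak type $(p,p)$ norm for
each $1<p<2$. By homogeneity, this amounts to
\begin{equation}\label{eq:weak}
|\{|Tf|>2\}|\lesssim_p\|f\|_p^p,\qquad f\in L^p[0,1].
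\end{equation}
This is trivial if $\|f\|_p\geq1$, so assume that $\|f\|_p<1$.

Let $\cV$ be the family of maximal open dyadic intervals $V\subset(0,1)$ with
$\int_V|f|^p>|V|$, and let $G$ be their union. These intervals are disjoint,
and $|G|\leq\|f\|_p^p$. Maximality gives $\int_V|f|^p\leq2|V|$, and Lebesgue's
differentiation theorem gives $|f|\leq1$ almost everywhere outside $G$. Let
$Q_V$ be the orthogonal projection of $f$ onto the polynomials of order $k$ on
$V$, and put
\[
g_V:=(f-Q_V)\charfun_V,\qquad h:=f-\sum_{V\in\cV}g_V .
\]
By \eqref{eq:polyproj}, $|Q_V|\lesssim1$ on $V$. Hence
$\|g_V\|_p\lesssim|V|^{1/p}$, so that $\sum_Vg_V$ converges absolutely in
$L^1$, and Lemma~\ref{lem:atom} applies to a fixed multiple of each $g_V$.
Moreover,
\begin{equation}\label{eq:good}
\|Th\|_2^2\leq\|h\|_2^2\lesssim\int_{[0,1]\setminus G}|f|^p+|G|
\lesssim\|f\|_p^p .
\end{equation}

With $c_{n,V}:=\langle g_V,f_n\rangle$, we have $Tf=Th+\varphi_1+\varphi_2$,
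where
\[
\varphi_1:=\sum_n\varepsilon_n
\Big(\sum_{V:J_n\subset\widetilde V}c_{n,V}\Big)f_n,\qquad
\varphi_2:=\sum_n\varepsilon_n
\Big(\sum_{V:J_n\not\subset\widetilde V}c_{n,V}\Big)f_n .
\]
The set $\widetilde G:=\bigcup_V\widetilde V$ has measure at most $3|G|$.
Summing \eqref{eq:near} over $V$ gives
\begin{equation}\label{eq:phi1}
\int_{[0,1]\setminus\widetilde G}|\varphi_1|\lesssim_p\sum_V|V|=|G| .
\end{equation}
If $V$ does not meet $\cT_n$, then $f_n$ is a polynomial of order $k$ on $V$,
and so $c_{n,V}=0$. Therefore orthonormality, the Cauchy--Schwarz inequality,
Lemma~\ref{lem:disjoint} and \eqref{eq:far} give
\begin{equation}\label{eq:phi2}
\begin{aligned}
\|\varphi_2\|_2^2
&\leq\sum_{n\geq2}\Big(\sum_{V:V\cap\cT_n\neq\emptyset}q^{d_n(V)}\Big)
\Big(\sum_{V:J_n\not\subset\widetilde V}q^{-d_n(V)}c_{n,V}^2\Big)\\
&\lesssim\sum_V\sum_{n:J_n\not\subset\widetilde V}q^{-d_n(V)}c_{n,V}^2
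\lesssim_p|G| .
\end{aligned}
\end{equation}
By Chebyshev's inequality and \eqref{eq:good}--\eqref{eq:phi2},
\[
|\{|Tf|>2\}|\leq|\widetilde G|+\int_{[0,1]\setminus\widetilde G}|\varphi_1|
+\|Th+\varphi_2\|_2^2\lesssim_p\|f\|_p^p .
\]
This is \eqref{eq:weak}, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S.~V. Bo\v{c}karev, \emph{Some inequalities for Franklin series},
Anal. Math. \textbf{1} (1975), 249--257.

\bibitem{C1} Z.~Ciesielski, \emph{Equivalence, unconditionality and
convergence a.e.\ of the spline bases in $L_p$ spaces}, in: Approximation
Theory, Banach Center Publ. 4, PWN, Warsaw, 1979, 55--68.

\bibitem{C2} Z.~Ciesielski, \emph{Orthogonal projections onto spline spaces
with arbitrary knots}, in: Function Spaces (Pozna\'n, 1998), Lecture Notes in
Pure and Appl. Math. 213, Dekker, New York, 2000, 133--140.

\bibitem{CT} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of
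eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys.
\textbf{34} (1973), 251--270.

\bibitem{D} S.~Demko, \emph{Inverses of band matrices and local convergence of
spline projections}, SIAM J. Numer. Anal. \textbf{14} (1977), 616--619.

\bibitem{DL} R.~A. DeVore and G.~G. Lorentz, \emph{Constructive
Approximation}, Grundlehren Math. Wiss. 303, Springer, Berlin, 1993.

\bibitem{F} C.~Fefferman, \emph{Inequalities for strongly singular convolution
operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{GK1} G.~G. Gevorkyan and A.~Kamont, \emph{On general Franklin
systems}, Dissertationes Math. \textbf{374} (1998).

\bibitem{GK2} G.~G. Gevorkyan and A.~Kamont, \emph{Unconditionality of general
Franklin systems in $L^p[0,1]$, $1<p<\infty$}, Studia Math. \textbf{164}
(2004), 161--204.

\bibitem{GS} G.~G. Gevorkyan and A.~A. Sahakian, \emph{Unconditional basis
property of general Franklin systems}, Izv. Nats. Akad. Nauk Armenii Mat.
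\textbf{35} (2000), no.~4, 7--25.

\bibitem{G} M.~von Golitschek, \emph{On the $L_\infty$-norm of the orthogonal
projector onto splines. A short proof of A.~Shadrin's theorem}, J. Approx.
Theory \textbf{181} (2014), 30--42.

\bibitem{GKP} J.~Gulgowski, A.~Kamont and M.~Passenbrunner, \emph{Properties
of local orthonormal systems, Part I: Unconditionality in $L^p$,
$1<p<\infty$}, arXiv:2303.16470.

\bibitem{KP} K.~Keryan and M.~Passenbrunner, \emph{Unconditionality of
periodic orthonormal spline systems in $L^p$}, arXiv:1708.09294.

\bibitem{P} M.~Passenbrunner, \emph{Unconditionality of orthogonal spline
systems in $L^p$}, Studia Math. \textbf{222} (2014), 51--86. Numbering as in
arXiv:1308.5055.

\bibitem{P2} M.~Passenbrunner, \emph{Multivariate orthogonal spline systems},
arXiv:2204.01250.

\bibitem{PS} M.~Passenbrunner and A.~Shadrin, \emph{On almost everywhere
convergence of orthogonal spline projections with arbitrary knots}, J. Approx.
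Theory \textbf{180} (2014), 77--89. Numbering as in arXiv:1308.4824.

\bibitem{S} A.~Shadrin, \emph{The $L_\infty$-norm of the $L_2$-spline
projector is bounded independently of the knot sequence: a proof of de Boor's
conjecture}, Acta Math. \textbf{187} (2001), 59--137.

\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, Princeton, 1970.

\end{thebibliography}
\end{document}
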